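# A converse to Linton's theorem: when every monadic functor is solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linton proved that every category monadic over **Set** is cocomplete. We determine all locally presentable categories over which this holds. They are exactly those in which a regular epimorphism $E\to B$ splits as soon as there is some morphism $B\to E$. The same condition is equivalent to the solidity of all monadic functors into the category. Our construction also gives an order-enriched monad on posets, a 2-monad on **Cat** and a simplicial monad on simplicial sets whose algebras lack coequalizers. Over ZF, we show that Linton's theorem is equivalent to the axiom of choice. Finally, we answer both open problems of Sousa and Tholen on order-enriched solid functors.

## 1. Introduction

Let $P:\mathcal A\to\mathcal K$ be a faithful functor and $(\xi_i:PD_i\to X)$ a possibly large family of morphisms. An *extension* of the family is a pair $(A,\ x:X\to PA)$ such that every $x\xi_i$ underlies an $\mathcal A$-morphism. Extensions form a full subcategory of $X\downarrow P$. The functor $P$ is *solid* if every family has an initial extension. The notion goes back to Trnková, Hoffmann and Tholen; see [16] and the history in [15]. Its main use is that solid functors lift cocompleteness, and even totality [17].

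The basic algebraic examples are the monadic functors into **Set**. Sousa and Tholen [15] developed the order-enriched theory and proved solidity for varieties of ordered algebras that have free algebras. Behind such results lies a general question:

> Over which base categories is every monadic functor solid, or every monadic category cocomplete?

### Previous results

Linton [13] proved cocompleteness over **Set**. The argument extends to complete and cocomplete exact categories in which all regular epimorphisms split [7, §4.3]. Other positive results restrict the monad, for example by requiring it to preserve suitable epimorphisms or to be accessible [1, 3, 4, 13].

Adámek [1] gave the first monad on a cocomplete category, that of graphs, whose algebras are not cocomplete. Adámek and Koubek [2] gave one on posets. These examples are tailored to their base categories. To my knowledge, no general necessary condition on the base was known.

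Linton's proof uses the axiom of choice. Blass [6] showed, assuming the consistency of large cardinals, that ZF does not suffice to construct free algebras and coequalizers for infinitary algebraic theories.

### New results

Consider the following condition on a category $\mathcal K$.

**(S)** *Every regular epimorphism $e:E\to B$ with $\mathcal K(B,E)\neq\emptyset$ has a section.*

**Theorem A.** *For a locally presentable category $\mathcal K$, the following are equivalent.*

1. *Every monadic functor into $\mathcal K$ is solid.*
2. *$\mathcal K^T$ is total for every monad $T$ on $\mathcal K$.*
3. *$\mathcal K^T$ is cocomplete for every $T$.*
4. *$\mathcal K^T$ has coequalizers for every $T$.*
5. *$\mathcal K^T$ has binary coproducts for every $T$.*
6. *$\mathcal K$ satisfies* (S).

In particular, Linton's theorem holds over the modules of a ring exactly when the ring is semisimple. It holds over a Grothendieck topos exactly when all its epimorphisms split.

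Necessity of (S) comes from a more general theorem. For a cardinal $\kappa\geq1$, call an object *$\kappa$-small* if each morphism from it to a coproduct factors through a subcoproduct with fewer than $\kappa$ summands. Call it *small* if this holds for some $\kappa$. All objects of a locally presentable category are small, and so are all topological spaces. A *congruence* $\simeq$ is an equivalence relation on each hom-set, compatible with composition.

**Theorem B.** *Let $\mathcal K$ be complete and cocomplete, with all objects small, and let $\simeq$ be a congruence on $\mathcal K$. Suppose that $e:E\to B$ is a regular epimorphism, that $\mathcal K(B,E)\ne\emptyset$, and that no $s$ satisfies $es\simeq1_B$. Then there is a monad $T$ on $\mathcal K$ such that $\mathcal K^T$ lacks a coequalizer and a binary coproduct.*

*Suppose moreover that $\mathcal K$ is enriched and cotensored over $\mathbf{Pos}$, $\mathbf{Cat}$ or $\mathbf{sSet}$, and that $\simeq$ means lying in the same connected component of the hom-object. Then $T$ is an enriched monad.*

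**Corollary C.** *There are an order-enriched monad on $\mathbf{Pos}$, a 2-monad on $\mathbf{Cat}$, and a simplicial monad on $\mathbf{sSet}$ whose categories of strict algebras and strict morphisms lack a coequalizer and a binary coproduct.*

So the solidity theorem for ordered varieties [15, Theorem 3.6] does not extend to all order-enriched monads.

**Theorem D.** *Over ZF, the axiom of choice is equivalent to the statement that $\mathbf{Set}^T$ has coequalizers for every monad $T$ on $\mathbf{Set}$.*

Monads on **Set** are classes, so Theorem D is read as a scheme, or in Gödel–Bernays set theory without choice.

**Theorem E.** *Open Problems 2.7 and 4.6 of* [15] *both have negative answers, already over $\mathbf{Pos}$:*

1. *A solid, order-right adjoint, order-faithful functor need not be strongly order-solid.*
2. *An order-solid functor need not be order-faithful.*

Categories are locally small. Choice is used freely except in Section 6. We use the adjoint functor theorem and Beck's theorem as in [14, V.6 and VI.7]. The copower of an object $R$ by a set $L$ is written $L\cdot R$.

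## 2. Condition (S) implies solidity

Given a faithful functor $P:\mathcal A\to\mathcal K$, call $n:A'\to A$ *initial* if a morphism $f:PD\to PA'$ underlies an $\mathcal A$-morphism whenever $Pn\circ f$ does. The following criterion is a standard use of solution sets.

**Lemma 2.1.** *Let $\mathcal A$ be complete, and let $P$ be faithful and preserve limits. Suppose that for each $X$ there is a set of morphisms $x_k:X\to PA_k$ such that every $x:X\to PA$ equals $Pn\circ x_k$ for some $k$ and some initial $n$. Then $P$ is solid.*

*Proof.* The extensions of a given family are closed under limits in $X\downarrow P$. If $(A,x)$ is an extension and $x=Pn\circ x_k$ with $n$ initial, then $(A_k,x_k)$ is an extension. So the category of extensions is complete, locally small, and has a weakly initial set. It therefore has an initial object. ∎

For the rest of this section, $\mathcal K$ is locally presentable and satisfies (S).

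**Lemma 2.2.** *A morphism $f:X\to Y$ with $\mathcal K(Y,X)\ne\emptyset$ is a split epimorphism followed by a monomorphism.*

*Proof.* Write $f=nq$, where $q:X\to Q$ is the coequalizer of the kernel pair of $f$. There is a morphism $Q\to Y\to X$, so $q$ has a section $s$. If $nu=nv$, then $fsu=fsv$. Hence $qsu=qsv$, that is, $u=v$. ∎

To apply this lemma we need a supply of morphisms going backwards. Condition (S) itself provides them.

**Proposition 2.3.** *There is a set $\mathcal Z$ of objects such that every object $B$ admits morphisms $Z\to B$ and $B\to Z$ for some $Z\in\mathcal Z$.*

*Proof.* Choose an uncountable regular $\lambda$ such that $\mathcal K$ is locally $\lambda$-presentable. Recall that $h:Z\to B$ is *$\lambda$-pure* if, whenever $hu=vf$ with $f$ a morphism between $\lambda$-presentable objects, $u$ factors through $f$. We use two known facts:

- $\lambda$-pure morphisms are monic [3, 2.29].
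- There is a set $\mathcal Z$ such that every object receives a $\lambda$-pure morphism from a member of $\mathcal Z$ [3, 2.33].

So let $h:Z\to B$ be $\lambda$-pure. We construct a morphism $B\to Z$, using closed sets of indices in the manner of Kaplansky [11].

Write $B$ as a $\lambda$-directed colimit of $\lambda$-presentable objects, with cocone $(e_i:G_i\to B)_{i\in I}$. For $J\subseteq I$ put $G_J=\coprod_{j\in J}G_j$. Restrictions of morphisms to subcoproducts will be indicated by subscripts. The canonical map $e:G_I\to B$ is a regular epimorphism, and hence so is
$$1+e:B+G_I\to B+B.$$
There is a morphism $B+B\to B\to B+G_I$, so (S) gives
$$s:B\to B+G_I\qquad\text{with}\qquad(1+e)s=\mathrm{in}_2 .$$
For each $i$, factor $se_i$ through a morphism $s_i:G_i\to B+G_{\sigma(i)}$, where $\sigma(i)\subseteq I$ and $|\sigma(i)|<\lambda$.

Call $J$ *closed* if $\sigma(j)\subseteq J$ for all $j\in J$. Unions of closed sets are closed. Since $\lambda$ is regular and uncountable, every index lies in a closed set of size less than $\lambda$. For closed $J$, call $x:G_J\to B$ *good* if
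$$x_j=[1_B,x_{\sigma(j)}]\,s_j\qquad\text{for all }j\in J .$$
We record three properties.

(a) *If $J$ is a union of closed sets and $x$ is good on each of them, then $x$ is good on $J$.* This is immediate.

(b) *If $x:G_J\to B$ is good, then $x=te_J$ for some $t:B\to B$.* Extend $x$ to $\bar x:G_I\to B$, using $e_i$ for $i\notin J$, and take $t=[1_B,\bar x]s$.

(c) *If $J$ is closed and $|J|<\lambda$, there is a factorization $e_J=e_lk$, with $l\in I$ and $k:G_J\to G_l$, such that $wk$ is good for every $w:G_l\to B$.*

To prove (c), note that $G_J$ is $\lambda$-presentable, so some factorization $e_J=e_lk$ exists. For $j\in J$, the two morphisms
$$(1+k_{\sigma(j)})s_j,\quad \mathrm{in}_2k_j\ :\ G_j\to B+G_l$$
become equal in the $\lambda$-directed colimit $B+B=\operatorname{colim}_l(B+G_l)$. After increasing $l$, they are equal for all $j\in J$. Composing with $[1_B,w]$ proves (c).

Now consider pairs $(J,z)$ with $J$ closed, $z:G_J\to Z$, and $hz$ good, ordered by extension. By (a) and Zorn's lemma there is a maximal pair $(J,z)$. By (b), $hz=te_J$ for some $t$.

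Suppose that $i\notin J$. Choose a closed $J'\ni i$ with $|J'|<\lambda$, and take $k:G_{J'}\to G_l$ as in (c). Then
$$h\,z_{J\cap J'}=te_l\,k_{J\cap J'} .$$
Purity gives $w:G_l\to Z$ with $wk_{J\cap J'}=z_{J\cap J'}$. So $z$ and $wk$ combine into a morphism $G_{J\cup J'}\to Z$. Its composite with $h$ is good by (a) and (c). This contradicts maximality.

Thus $J=I$ and $hz=te$. Since $h$ is monic and $e$ is a regular epimorphism, $z$ factors through $e$. This gives a morphism $B\to Z$. ∎

**Proposition 2.4.** *For every monad $(T,\eta,\mu)$ on $\mathcal K$, the forgetful functor $\mathcal K^T\to\mathcal K$ is solid.*

*Proof.* Let $(A,\theta)$ be a $T$-algebra and $x:X\to A$ a morphism. Choose $Z\in\mathcal Z$ with morphisms $z:Z\to A$ and $A\to Z$. Let $f:T(X+Z)\to A$ be the homomorphism extending $[x,z]$. There is a morphism $A\to Z\to T(X+Z)$. By Lemma 2.2, $f=nq$, where $n:Q\to A$ is monic and $q$ has a section $s$.

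Put $\theta'=q\circ\mu\circ Ts:TQ\to Q$. Then
$$n\theta'=f\circ\mu\circ Ts=\theta\circ T(fs)=\theta\circ Tn .$$
As $n$ is monic, $(Q,\theta')$ is an algebra and $n$ is an initial homomorphism. Also, $x$ factors through $n$.

For fixed $X$, the objects $T(X+Z)$ with $Z\in\mathcal Z$ have only a set of retracts, up to isomorphism. Each retract carries only a set of algebra structures and of morphisms from $X$. So Lemma 2.1 applies. ∎

## 3. Proof of Theorem B

Fix $e:E\to B$ as in the theorem and a morphism $g:B\to E$. Let $d_0,d_1:R\to E$ be the kernel pair of $e$, with diagonal $\delta:E\to R$. Then $e$ is the coequalizer of $d_0,d_1$, and
$$q:=ed_0=ed_1:R\to B$$
is an epimorphism.

As in Adámek's example [1], a single identification will start a generation process that never stops. Our operations freely adjoin copies of $E$ and $R$, and the operations of large arity are made trivial on such copies. This keeps free algebras small. Identifying two constants turns each adjoined $E$ into a copy of $B$. Because $e$ does not split, these copies escape the triviality axiom.

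### 3.1. The algebras

A *structure* is an object $A$ with three morphisms $a,b,c:B\to A$ and, for each ordinal $\alpha\ge1$, a function
$$m_\alpha:\mathcal K(B,A)\times\mathcal K(B,A)^\alpha\to\mathcal K(R,A).$$
We require $m_\alpha$ to be constant with value $aq$ for all sufficiently large $\alpha$, so a structure is a set of data. A *homomorphism* is a morphism $f$ that preserves $a,b,c$ and satisfies $f\,m_\alpha(u,y)=m_\alpha(fu,fy)$. For tuples, $y\simeq y'$ means that $y_\beta\simeq y'_\beta$ for all $\beta$.

A morphism $R\to A$ is *marked* if it is a value of some $m_\alpha$. A tuple $y\in\mathcal K(B,A)^\alpha$ is *degenerate* if there are an $|\alpha|$-small object $Z$, a set $L$, and a morphism
$$p:Z+B+L\cdot R\to A$$
such that:

- $p$ is $a$ on the summand $B$ and is marked on each copy of $R$;
- $y\simeq pt$ for some tuple $t\in\mathcal K(B,\ Z+B+L\cdot R)^\alpha$.

Degeneracy is invariant under $\simeq$ and is preserved by homomorphisms.

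An *algebra* is a structure satisfying the following axioms.

**(A1)** $m_\alpha(u,y)=m_\alpha(u',y')$ whenever $u\simeq u'$ and $y\simeq y'$.

**(A2)** With $h=m_\alpha(a,y)\delta$, we have $m_\alpha(a,y)=hd_0$ and $m_\alpha(b,y)=hd_1$.

**(A3)** $m_\alpha(u,y)=aq$ whenever $y$ is degenerate.

The constant $c$ occurs in no axiom and is used only for coproducts. Since $q\delta d_i=q$, any object with three morphisms $a,b,c$ becomes an algebra when all operations are constantly $aq$. Let $\mathcal A$ be the category of algebras and $U:\mathcal A\to\mathcal K$ the forgetful functor.

**Lemma 3.1.** *$U$ creates limits and coequalizers of $U$-split pairs.*

*Proof.* A limit in $\mathcal K$ of algebras has a unique structure making the projections homomorphisms, and this is a limit of structures. The hypotheses of (A1) and (A3) are preserved by homomorphisms. So a structure with a family of homomorphisms into algebras that is jointly monic in $\mathcal K$ is an algebra. This proves the first claim.

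Split coequalizers are preserved by all functors. So if $f:A\to A'$ is the split coequalizer of a pair of homomorphisms of algebras, the operations descend uniquely to $A'$, and $f$ is a coequalizer of structures. It remains to check the axioms in $A'$.

Let $s$ be a section of $f$. Then $m_\alpha(u,y)=f\,m_\alpha(su,sy)$, which gives (A1). Axiom (A2) follows by applying $f$ to (A2) for $sy$.

For (A3), let $p':Z+B+L\cdot R\to A'$ and $t$ witness that $y$ is degenerate. Lift $p'$ to a morphism $p$ into $A$: use $sp'$ on $Z$, use $a$ on $B$, and lift a marked morphism $m_\gamma(v,w)$ to $m_\gamma(sv,sw)$. Then $pt$ is degenerate and $fpt\simeq y$. Hence
$$m_\alpha(u,y)=f\,m_\alpha(su,pt)=aq.\qquad∎$$

### 3.2. Free algebras exist

**Lemma 3.2.** *$U$ has a left adjoint.*

*Proof.* We verify the solution set condition at an object $X$. Let $N=X+B+B+B$ be the algebra whose constants are the last three injections and whose operations are constantly $aq$. Let $A$ be an algebra and $x:X\to A$ a morphism.

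*Case 1: $a\simeq b$ in $N$.* For any $u:B\to A$, composing with $[x,a,u,c]:N\to A$ shows that $a\simeq u$. The initial object is $1$-small, so every tuple in $A$ is degenerate, with $Z=0$ and $L=\emptyset$. By (A3), $[x,a,b,c]:N\to A$ is a homomorphism. So $X\to N$ alone is a solution set.

*Case 2: $a\not\simeq b$ in $N$.* Replacing $A$ by $A\times N$, we may assume that $a\not\simeq b$ in $A$. Fix an infinite regular cardinal $\kappa$, depending only on $X$, such that $N$ and $B$ are $\kappa$-small. Write $[\,\cdot\,]$ for $\simeq$-classes, and define sets
$$I=\{(\alpha,[y]) : 1\le\alpha<\kappa,\ y\in\mathcal K(B,A)^\alpha\text{ nondegenerate}\},$$
$$J=\{(\alpha,[u],[y]) : (\alpha,[y])\in I,\ u\in\mathcal K(B,A),\ u\not\simeq a,\ u\not\simeq b\}.$$
Put $Y=N+I\cdot E+J\cdot R$. Define $p:Y\to A$ to be

- $[x,a,b,c]$ on $N$,
- $m_\alpha(a,y)\delta$ on the summand $(\alpha,[y])$,
- $m_\alpha(u,y)$ on the summand $(\alpha,[u],[y])$.

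This is well defined by (A1). It factors through a morphism $N+B+(I\sqcup J)\cdot R\to A$ that is $a$ on $B$ and marked on each copy of $R$. Since $N$ is $\kappa$-small, we obtain:

$(*)$ *If $\alpha\ge\kappa$ and $y\in\mathcal K(B,Y)^\alpha$, then $py$ is degenerate.*

Give $Y$ the constants of $N$. Put $m_\alpha(u,y)=aq$ if $py$ is degenerate. Otherwise $\alpha<\kappa$ by $(*)$, and we put
$$
m_\alpha(u,y)=
\begin{cases}
\mathrm{in}_{(\alpha,[py])}\,d_0&\text{if }pu\simeq a,\\
\mathrm{in}_{(\alpha,[py])}\,d_1&\text{if }pu\simeq b,\\
\mathrm{in}_{(\alpha,[pu],[py])}&\text{otherwise.}
\end{cases}
$$
The cases are exclusive because $a\not\simeq b$ in $A$. The axioms for $A$ show that $p$ is a homomorphism. Axioms (A1) and (A2) hold in $Y$ by construction, and (A3) holds because $p$ preserves degeneracy. So $Y$ is an algebra.

It remains to find a subalgebra of $Y$ whose size is bounded independently of $A$. For $M\subseteq I\sqcup J$, let $Y_M$ be the coproduct of $N$ and the summands indexed by $M$. The map $Y_M\to Y$ is a split monomorphism, since $E$ and $R$ both map to $N$.

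Choose an infinite cardinal $\nu$ with $\nu^\kappa=\nu$ such that
$$|\mathcal K(B,\ N+I_0\cdot E+J_0\cdot R)|\le\nu\qquad\text{whenever }|I_0|,|J_0|<\kappa .$$
It depends only on $X$. If $|M|\le\nu$, then $\kappa$-smallness of $B$ gives $|\mathcal K(B,Y_M)|\le\nu$. So there are at most $\nu$ inputs $(\alpha,u,y)$ from $Y_M$ with $\alpha<\kappa$. Each of their outputs factors through one summand of $Y$.

We can therefore build an increasing chain $(M_i)_{i<\kappa}$ of sets of size at most $\nu$ such that inputs from $Y_{M_i}$ have outputs in $Y_{M_{i+1}}$. Let $M$ be its union. As $\kappa$ is regular and $B$ is $\kappa$-small, each input from $Y_M$ with $\alpha<\kappa$ comes from some $Y_{M_i}$. The operations with $\alpha\ge\kappa$ are constantly $aq$. Hence $Y_M$ is a subalgebra of $Y$, and $x$ factors through the homomorphism $Y_M\to Y\to A$.

Up to isomorphism, there is only a set of such pairs $(Y_M,\ X\to Y_M)$, because $|M|\le\nu$ and only the operations with $\alpha<\kappa$ can vary. They form a solution set. ∎

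By Beck's theorem, $U$ is monadic. Let $T$ be its monad.

### 3.3. The missing colimits

Let $A$ be an algebra with $a=b$. By (A2), $h=m_\alpha(a,y)\delta$ satisfies $hd_0=hd_1$, so it factors through $e$. Hence $m_\alpha(a,y)$ factors uniquely through $q$. Starting from any $x:B\to A$, we can thus define $x_\alpha:B\to A$ for all ordinals $\alpha$ by
$$x_0=x,\qquad x_\alpha q=m_\alpha\big(a,(x_\beta)_{\beta<\alpha}\big)\quad(\alpha\ge1).$$
Homomorphisms between such algebras preserve these sequences.

**Lemma 3.3.** *For every ordinal $\tau\geq1$ there are an algebra $W_\tau$ with $a=b=c$ and a morphism $x:B\to W_\tau$ such that the $x_\alpha$ with $\alpha<\tau$ are pairwise distinct.*

*Proof.* Let $W=W_\tau=B+\tau\cdot B$. Let $a=b=c$ be the first injection, and let $j_\alpha$, for $\alpha<\tau$, be the others. Define
$$
m_\alpha(u,y)=
\begin{cases}
j_\alpha q&\text{if }\alpha<\tau\text{ and }y\simeq(j_\beta)_{\beta<\alpha},\\
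aq&\text{otherwise.}
\end{cases}
$$
Axioms (A1) and (A2) are clear. For (A3), we must show that $(j_\beta)_{\beta<\alpha}$ is nondegenerate when $1\le\alpha<\tau$.

Suppose that $p:Z+B+L\cdot R\to W$ and $t$ witness its degeneracy. Since $Z$ is $|\alpha|$-small, there is $\beta<\alpha$ such that $p|_Z$ factors through the coproduct of the summands other than the $\beta$-th.

Form $\widetilde W$ by replacing the $\beta$-th summand of $W$ by $E$. Let $\bar e:\widetilde W\to W$ be $e$ on that summand and the identity on the others. Every marked morphism is $aq$ or some $j_\gamma q$, and these lift through $\bar e$ because $q=ed_0$. So do $a$ and $p|_Z$. Therefore $p=\bar e\tilde p$ for some $\tilde p$.

Let $\tilde\rho:\widetilde W\to E$ be $1_E$ on the $\beta$-th summand and $g$ on all others. Let $\rho:W\to B$ be $1_B$ on the $\beta$-th summand and $eg$ on all others. Then $\rho\bar e=e\tilde\rho$, and so
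$$1_B=\rho j_\beta\simeq\rho\,p\,t_\beta=e\,(\tilde\rho\,\tilde p\,t_\beta).$$
This contradicts the hypothesis on $e$. Hence $W$ is an algebra.

Take $x=j_0$. By induction, $x_\alpha=j_\alpha$ for all $\alpha<\tau$. These injections are distinct: if $j_\alpha=j_\beta$ with $\alpha\ne\beta$, then composing with the map $\rho$ for $\beta$ gives $eg=1_B$. ∎

Since $\mathcal K(B,Q)$ is always a set, Lemma 3.3 implies:

$(**)$ *There is no algebra $Q$ with $a=b$ and a morphism $x:B\to Q$ such that, for every $\tau$, some homomorphism $Q\to W_\tau$ sends $x$ to $j_0$.*

Let $C$ be the free algebra on $B$, with generator $x:B\to C$. Let $f_\tau:C\to W_\tau$ send $x$ to $j_0$.

Each $f_\tau$ coequalizes the two endomorphisms of $C$ that send $x$ to $a$ and to $b$. A coequalizer of these endomorphisms would contradict $(**)$.

Let $C_a$ and $C_b$ be the algebras obtained from $C$ by redefining $c$ to be $a$ and $b$, respectively. Each $f_\tau$ is a homomorphism from both. A coproduct of $C_a$ and $C_b$ would satisfy $a=c=b$, and would also contradict $(**)$.

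This proves the first part of Theorem B.

### 3.4. Enrichment

Let $\mathcal V$ be $\mathbf{Pos}$, $\mathbf{Cat}$ or $\mathbf{sSet}$. In each case $\pi_0$ preserves finite products, every component contains a point, and products of discrete objects are discrete. Call a morphism of $\mathcal V$ *locally constant* if it factors through a discrete object. Two locally constant morphisms that agree on points are equal.

Write $\underline{\mathcal K}(X,Y)$ for the hom-objects of $\mathcal K$. By (A1), each operation of an algebra $A$ extends to a locally constant morphism
$$\bar m_\alpha:\underline{\mathcal K}(B,A)^{1+\alpha}\to\big(\pi_0\underline{\mathcal K}(B,A)\big)^{1+\alpha}\to\underline{\mathcal K}(R,A).$$
The equations expressing preservation of $a,b,c$ and the $\bar m_\alpha$ define subobjects $\underline{\mathcal A}(A,A')\subseteq\underline{\mathcal K}(A,A')$, as intersections of equalizers. They contain the identities and are closed under composition, and their points are the homomorphisms. So $U$ becomes a $\mathcal V$-functor.

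For $V\in\mathcal V$, morphisms from $B$ to the cotensor $A^V$ correspond to morphisms $V\to\underline{\mathcal K}(B,A)$. Composition with the $\bar m_\alpha$, together with the constant maps at $a,b,c$, makes $A^V$ a structure. Evaluation at any point of $V$ is a homomorphism $A^V\to A$. Each equation required by (A1)–(A3) in $A^V$ compares two locally constant morphisms $V\to\underline{\mathcal K}(R,A)$. These agree at every point because $A$ is an algebra. So $A^V$ is an algebra.

A morphism $V\to\underline{\mathcal K}(A',A)$ factors through $\underline{\mathcal A}(A',A)$ exactly when its transpose $A'\to A^V$ is a homomorphism. Indeed, the two sides of the $\alpha$-th equation are morphisms
$$V\times\underline{\mathcal K}(B,A')^{1+\alpha}\to\underline{\mathcal K}(R,A)$$
that factor through $V\times(\pi_0\underline{\mathcal K}(B,A'))^{1+\alpha}$. They can therefore be compared at one input $(u,y)$ at a time.

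For the left adjoint $F$ of $U$, we obtain natural bijections
$$\mathcal V(V,\underline{\mathcal A}(FX,A))\cong\mathcal A(FX,A^V)\cong\mathcal K(X,A^V)\cong\mathcal V(V,\underline{\mathcal K}(X,A)).$$
By the Yoneda lemma, the canonical map $\underline{\mathcal A}(FX,A)\to\underline{\mathcal K}(X,A)$ is invertible. So the adjunction and its monad are $\mathcal V$-enriched. This completes the proof of Theorem B. ∎

## 4. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Proposition 2.4 gives (6)⇒(1). Locally presentable categories are total [12], and the domain of a solid functor into a total category is total [17]. This gives (1)⇒(2). Total categories are cocomplete, so (2)⇒(3), and (3) implies both (4) and (5). If (6) fails, then Theorem B, with $\simeq$ taken to be equality, shows that (4) and (5) both fail. ∎

*Proof of Corollary C.* Let $E$ be the poset
$$x_0<x_1>x_2<x_3>x_4,$$
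and let $e:E\to B$ identify $x_0$ with $x_4$. This is the coequalizer of two maps $1\to E$ in $\mathbf{Pos}$ and in $\mathbf{Cat}$. The same holds for its nerve in $\mathbf{sSet}$. There are constant maps $B\to E$.

The nerve of $E$ is an interval and that of $B$ is a circle. So every composite $es$ induces zero on $H_1(B)=\mathbb Z$. Maps in the same component of a hom-object induce the same map on homology. Hence $es\not\simeq1_B$, and Theorem B applies. ∎

## 5. Examples

Say that $\mathcal K$ has the *Linton property* if $\mathcal K^T$ is cocomplete for every monad $T$.

**Corollary 5.1.** *Let $\mathcal K$ be locally presentable, and either pointed or extensive. Then $\mathcal K$ has the Linton property if and only if all its regular epimorphisms split.*

*Proof.* By Theorem A, it suffices to show that (S) forces each regular epimorphism $e:E\to B$ to split. In the pointed case there is a zero morphism $B\to E$. In the extensive case, (S) gives a section of $1+e:B+E\to B+B$. The pullback of $1+e$ along the second injection is $e$ [8], so $e$ has a section too. ∎

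This gives the statements about modules and toposes in the introduction. In particular, the Linton property fails for abelian groups, groups, monoids, and $G$-sets for any nontrivial group $G$.

It also fails for commutative rings: the quotient $\mathbb Z[x]\to\mathbb Z[x]/(x^2)$ has a morphism back but no section. It fails for topological spaces, by Theorem B applied to $[0,1]\to S^1$.

In general, (S) cannot be replaced by the splitting of all regular epimorphisms. Let $C$ be a set, and consider the coslice $C/\mathbf{Set}$. If a surjection $E\to B$ under $C$ has a morphism back, then $C\to E$ and $C\to B$ have the same kernel, so there is a section under $C$. Thus $C/\mathbf{Set}$ has the Linton property. But its regular epimorphism $C\to1$ does not split when $|C|\geq2$.

## 6. Proof of Theorem D

With choice, $\mathbf{Set}^T$ has coequalizers by Linton's theorem ([13]; see also [5, §9.3]). For the converse we work in ZF. Let $(E_i)_{i\in I}$ be a family of nonempty sets with no choice function.

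Let $\mathcal N$ consist of the subsets of $I$ on which the family has a choice function. This is an ideal of subsets, and $I\notin\mathcal N$. For $X\in\mathbf{Set}^I$ define
$$\Phi X=\Big(\prod_iX_i\Big)\Big/\!\sim\,,\qquad SX=\mathcal P(\Phi X),$$
where $x\sim x'$ means $\{i:x_i\ne x_i'\}\in\mathcal N$. Both are functors $\mathbf{Set}^I\to\mathbf{Set}$, with the power set acting by direct images.

In this section, an *algebra* is a family $A\in\mathbf{Set}^I$ with elements $a,b\in\prod_iA_i$ and families of maps
$$h_i:SA\times E_i\to A_i,\qquad m_i:\Phi A\times SA\times E_i\times E_i\to A_i$$
satisfying
$$m_i([a],s,v,w)=h_i(s,v),\qquad m_i([b],s,v,w)=h_i(s,w).\tag{1}$$
Homomorphisms are the morphisms of $\mathbf{Set}^I$ that preserve these data. Put $UA=\prod_iA_i$.

**The functor $U$ has a left adjoint $F$.** Given a set $Z$, put $X_i=Z+\{a,b\}$ for all $i$. Then $[a]\ne[b]$ in $\Phi X$, because $I\notin\mathcal N$. Define
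$$Y_i=X_i+(SX\times E_i)+\big((\Phi X\setminus\{[a],[b]\})\times SX\times E_i\times E_i\big).$$
For $y\in\prod_iY_i$, the set $\{i:y_i\notin X_i\}$ belongs to $\mathcal N$: the last coordinates of these $y_i$ form a choice function on it. Replacing these $y_i$ by $a$ shows that the injection $\Phi X\to\Phi Y$ is a bijection.

Identify $\Phi Y$ with $\Phi X$, and $SY$ with $SX$. The summand inclusions and equations (1) then make $Y$ an algebra.

For an algebra $A$, a map $Z\to UA$ is the same as a morphism $f:X\to A$ preserving $a$ and $b$. Any extension of $f$ to $Y$ induces $\Phi f$ on $\Phi Y$ and $Sf$ on $SY$. So there is exactly one homomorphic extension, given on the new summands by
$$(s,v)\mapsto h_i(Sf(s),v),\qquad(u,s,v,w)\mapsto m_i(\Phi f(u),Sf(s),v,w).$$
Thus $FZ=Y$.

**The functor $U$ is monadic.** The projection $\pi_i:UA\to A_i$ has a section $\iota_i$, natural in $A$, which fills the other coordinates with those of $a$. So if $Uf$ is bijective, then every $f_i$ is bijective. Hence $U$ reflects isomorphisms.

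Let $f,g:A\to A'$ be a $U$-split pair. There is $t:UA'\to UA$ with
$$Uf\circ t=1,\qquad Ug\circ t\circ Uf=Ug\circ t\circ Ug.$$
By naturality, the maps $t_i=\pi_it\iota_i$ satisfy $f_it_i=1$ and $g_it_if_i=g_it_ig_i$. Let $k_i:A_i'\to C_i$ be the canonical coequalizer of $f_i,g_i$ in **Set**. There is a unique $r_i$ with $r_ik_i=g_it_i$, and it satisfies $k_ir_i=1$.

So $k$ is a split coequalizer in $\mathbf{Set}^I$, and every functor preserves it. The operations and equations therefore descend to $C$. This makes $k$ a coequalizer of algebras, preserved by $U$. Beck's theorem now applies. Its proof needs no choice here, since the left adjoint and the coequalizers are given canonically.

**A coequalizer is missing.** Suppose that the two homomorphisms $F1\to F\emptyset$ determined by $a,b\in UF\emptyset$ have a coequalizer $Q$. Then $Q$ is initial among algebras with $a=b$. By (1), $h_i(s,v)\in Q_i$ does not depend on $v$. Since $E_i\neq\emptyset$, we may denote it by $h_i(s)$.

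We now use the argument of Lambek's fixed point lemma [10]. Put $Q_i'=Q_i\times SQ$, with projection $p:Q'\to Q$. Give $Q'$ the constants $a_i'=b_i'=(a_i,\emptyset)$ and the operations
$$h_i'(s,v)=\big(h_i(Sp(s),v),\ Sp(s)\big),$$
$$m_i'(u,s,v,w)=\big(m_i(\Phi p(u),Sp(s),v,w),\ Sp(s)\big).$$
Then $Q'$ is an algebra with $a'=b'$, and $p$ is a homomorphism. Initiality gives a homomorphism $k:Q\to Q'$ with $pk=1$. Therefore
$$k_i(h_i(s))=(h_i(s),s),$$
so each $h_i:SQ\to Q_i$ is injective. As $I\notin\mathcal N$, the map $s\mapsto[(h_i(s))_i]$ is an injection $\mathcal P(\Phi Q)\to\Phi Q$. This contradicts Cantor's theorem, which holds in ZF [9]. ∎

## 7. Proof of Theorem E

We recall the definitions from [15]. Let $P$ be a $\mathbf{Pos}$-enriched functor.

- $P$ is *order-faithful* if $Pr\le Ps$ implies $r\le s$.
- $P$ is *order-right adjoint* if it has an enriched left adjoint.
- $P$ is *strongly order-solid* if it is solid and, for each initial extension $(A,q)$, the inequality $Pr\circ q\le Ps\circ q$ implies $r\le s$.

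A *weighted cocone* on an ordered diagram $D$, with weight $W$, is a family $\alpha_i^u:D_i\to A$, for $u\in W_i$, that is natural in $i$ and monotone in $u$. The functor $P$ is *order-solid* if, for every weighted cocone $\xi:PD\to X$, there is a universal pair consisting of a weighted cocone $\alpha:D\to A$ and a morphism $q:X\to PA$ with $P\alpha=q\xi$, and this pair satisfies
$$Pr\circ q\le Ps\circ q\ \text{ and }\ r\alpha\le s\alpha\quad\Longrightarrow\quad r\le s .$$

**Proof of (1).** Consider posets $A$ with two subsets $M,N$ and an arbitrary function $u:M\cap N\to A$. Morphisms are the monotone maps that preserve $M$, $N$ and $u$, ordered pointwise. The forgetful functor $P$ to $\mathbf{Pos}$ is order-faithful. It has the enriched left adjoint $X\mapsto(X,\emptyset,\emptyset)$.

Products are formed coordinatewise, and equalizers are $u$-closed subsets with the induced structure. So the category is complete and $P$ preserves limits. Any map $X\to PA$ lands in a $u$-closed subset of size at most $|X|+\aleph_0$, whose inclusion is initial. By Lemma 2.1, $P$ is solid.

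Consider the one-point objects $(1,1,\emptyset)$ and $(1,\emptyset,1)$, with their maps to the poset $1$. Let $(A,q)$ be the initial extension, and let $x\in A$ be the value of $q$. Then $x\in M\cap N$.

Let $C=\{0<1\}$, with $M=N=C$ and with $u$ exchanging the two points. Both points of $C$ are extensions. So there are morphisms $r,s:A\to C$ with $r(x)=0$ and $s(x)=1$. Then $Pr\circ q\le Ps\circ q$, but $r(ux)=1$ and $s(ux)=0$. Thus $P$ is not strongly order-solid. ∎

This also confirms the conjecture in [15] that the existence of inserters cannot be omitted from the characterization of strongly order-solid functors given there.

**Proof of (2).** Consider pairs $(A,M)$ of a poset and a subset, with the monotone maps that preserve the subsets. For $f,g:(A,M)\to(A',M')$ put
$$f\sqsubseteq g\iff f\le g\text{ pointwise and }f|_M=g|_M .$$
This is a partial order compatible with composition. The forgetful functor $P$ to $\mathbf{Pos}$ is enriched. It is not order-faithful, since the two maps from $(1,1)$ to $(\{0<1\},\{0,1\})$ are incomparable under $\sqsubseteq$.

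Let $\xi_i^u:P(D_i,M_i)\to X$ be a weighted cocone. Let $q:X\to A$ be the universal monotone map that identifies $\xi_i^u(x)$ with $\xi_i^v(x)$ whenever $u\le v$ and $x\in M_i$. It is surjective. Put
$$M=\bigcup_{i,u}q\xi_i^u(M_i),\qquad\alpha_i^u=q\xi_i^u .$$
Then $\alpha$ is a weighted cocone with vertex $(A,M)$.

Suppose that $f\xi$ underlies a weighted cocone with vertex $(A',M')$. Then $f$ makes the same identifications, so $f=tq$ for a unique monotone $t$. Moreover $t(M)\subseteq M'$. So $(\alpha,q)$ is universal.

Finally, $rq\le sq$ implies $r\le s$ pointwise, and $r\alpha\sqsubseteq s\alpha$ implies $r|_M=s|_M$. Together they give $r\sqsubseteq s$. Hence $P$ is order-solid. ∎
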